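\documentclass[a4paper]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[margin=2.54cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem_A}{Theorem~A}
\newtheorem*{theorem_B}{Theorem~B}
\newtheorem*{theorem_C}{Theorem~C}
\newtheorem*{theorem_D}{Theorem~D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\n}{\mathbf n}
\newcommand{\cR}{\mathcal R}

\title{Gauss--Codazzi formulas and the Cauchy problem for the $G_2$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the full set of constraints on the Cauchy data for the Poisson equation $\Delta_\phi\phi=\eta$ along a hypersurface. Under a nondegeneracy condition, which is sharp, these constraints guarantee existence and uniqueness for real-analytic data with no symmetry, and for smooth data of cohomogeneity one under any compact Lie group. For smooth data of cohomogeneity two, both existence and uniqueness can fail. In the elliptic case, the constraints describe the closure of the set of Cauchy data of smooth solutions. Consequently, every smooth stable 3-form is the $G_2$-Laplacian of a $G_2$-structure near every compact two-sided hypersurface.
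\end{abstract}

\tableofcontents

\section{Introduction and the main results}

A $G_2$-structure on a 7-manifold $M$ is a definite 3-form $\phi$. It determines a metric $g_\phi$, a codifferential $\delta_\phi$ and a Hodge Laplacian $\Delta_\phi$. Our subject is the Poisson equation
\begin{equation}\label{Poisson}
\Delta_\phi\phi=\eta,
\end{equation}
where the 3-form $\eta$ is given. Buttsworth and Pulemotov~\cite{BP25} solved it near a point for closed definite $\eta$, and Hudecek~\cite{H25} studied it on homogeneous spheres. In~\cite{BHP26}, the three authors posed a Cauchy problem for~\eqref{Poisson} along a hypersurface and found two scalar conditions necessary for its solvability. They proved sufficiency, under a nondegeneracy assumption, when the hypersurface is a principal orbit of a compact connected simple group preserving the data. By~\cite{CS02}, this covers three orbit types. We treat arbitrary hypersurfaces.

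Throughout, $\Sigma$ is a compact connected two-sided embedded hypersurface without boundary, and $i:\Sigma\to M$ is the inclusion. Let $\psi$ be a definite section of $\Lambda^3T^*M|_\Sigma$. We use its metric to take scalar products and to identify vectors with covectors. Let $\n$ be a unit normal field and $\nu$ its dual. For a form $\gamma$, put $\gamma_\perp=i^*\iota_\n\gamma$ and $\gamma_\parallel=i^*\gamma$. Given $\psi^+\in\Omega^3(\Sigma)$ and $\psi^-\in\Omega^2(\Sigma)$, the Cauchy conditions of~\cite{BHP26} are
\begin{equation}\label{Cauchy}
\phi|_\Sigma=\psi,\qquad (d\phi)_\perp=\psi^+,\qquad (\delta_\phi\phi)_\parallel=\psi^-.
\end{equation}
We call $(\psi,\psi^+,\psi^-)$ the \emph{Cauchy data} of $\phi$. Solutions are always defined on some neighbourhood of $\Sigma$, and uniqueness refers to germs along $\Sigma$.

The data determine the restriction to $\Sigma$ of $\chi=d\phi+\delta_\phi\phi$, namely
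\begin{equation}\label{chi}
\chi=\nu\wedge(\psi^+-\delta^\Sigma\psi_\perp)+d^\Sigma\psi_\parallel+\psi^-,
\end{equation}
where $d^\Sigma$ and $\delta^\Sigma$ are the differential and codifferential of $\Sigma$. Set $c(Y)=Y\wedge{}-\iota_Y$ and $\hat c(Y)=Y\wedge{}+\iota_Y$. For a covector $\xi$ and a form $\gamma$, define the covector $B_\xi(\gamma)$ by
\[
B_\xi(\gamma)(Y)=-\langle c(\xi)\gamma,\hat c(Y)\psi\rangle.
\]
If $\gamma$ has degree 3, this equals $\langle\iota_\xi\gamma,\iota_Y\psi\rangle-\langle\xi\wedge\gamma,Y\wedge\psi\rangle$.

\begin{theorem_A}
Let $\phi$ be a $G_2$-structure with Cauchy data $(\psi,\psi^+,\psi^-)$ and Levi-Civita connection $\nabla$, and let $e_1,\ldots,e_6$ be an orthonormal frame of $\Sigma$. For all $Y\in TM|_\Sigma$,
\begin{align}
\langle\chi,\hat c(Y)\psi\rangle&=0,\label{first}\\
B_\nu(\Delta_\phi\phi)(Y)&=B_\nu\Big(\sum_{j=1}^6c(e_j)\nabla_{e_j}\chi\Big)(Y)-\langle\chi,\hat c(Y)\nabla_\n\phi\rangle.\label{second}
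\end{align}
The right-hand side of~\eqref{second} is $\cR(Y)$ for a covector field $\cR$ that depends only on the Cauchy data. Every triple satisfying~\eqref{first}, with $\chi$ given by~\eqref{chi}, is the Cauchy data of some $G_2$-structure.
\end{theorem_A}

Thus, the data of a solution to~\eqref{Poisson} satisfy fourteen scalar equations, which we call the \emph{constraints}:
\begin{equation}\label{constraints}
\langle\chi,\hat c(\cdot)\psi\rangle=0,\qquad B_\nu(\eta)=\cR.
\end{equation}
Formula~\eqref{first} is an identity of Bryant~\cite{Br87}. The case $Y=\n$ of~\eqref{second} is the pointwise Gauss formula of~\cite{BHP26}, and the tangential components play the part of the Codazzi equation.

Nondegeneracy will be expressed through the bilinear forms
\[
A_\xi(X,Y)=\langle\xi\wedge\iota_X\eta,\xi\wedge\iota_Y\psi\rangle,\qquad X,Y\in T_xM,\quad x\in\Sigma.
\]
We consider two settings.
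\begin{enumerate}[label=(\alph*)]
\item The manifolds $M$ and $\Sigma$, the form $\eta$ and the Cauchy data are real-analytic. Put $V_x=T_xM$, and call a form \emph{admissible} if it is real-analytic.
\item A compact Lie group $G$ acts on $M$ with $\Sigma$ as an orbit. It preserves $\n$, $\eta$ and the Cauchy data, which are smooth. Let $V_x\subset T_xM$ be the subspace fixed by the stabiliser of $x$, and call a form \emph{admissible} if it is smooth and $G$-invariant.
\end{enumerate}

\begin{theorem_B}
In either setting, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The constraints~\eqref{constraints} hold, and $A_\nu$ is nondegenerate on $V_x$ for every $x\in\Sigma$.
\item For every admissible 3-form $\eta'$ near $\Sigma$ with $\eta'|_\Sigma=\eta|_\Sigma$, the equation $\Delta_\phi\phi=\eta'$ has a smooth solution satisfying~\eqref{Cauchy}.
\end{enumerate}
When they hold, problem~\eqref{Poisson}--\eqref{Cauchy} has a unique admissible solution.
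\end{theorem_B}

This contains~\cite[Theorem~B]{BHP26}, where $V_x=\mathbb R\n$. Already for a torus action, the two conditions of that theorem are insufficient. We explain both points in Remark~\ref{rem_compare}.

One would like to have Theorem~B for arbitrary smooth data. The next two results show what remains true and what does not. Call the pair $(\psi,\eta)$ \emph{elliptic} if $A_\xi$ is nondegenerate for every nonzero $\xi\in T^*M|_\Sigma$. This is an open condition, and it holds if $\eta|_\Sigma$ is a nonzero multiple of $\psi$.

\begin{theorem_C}
Let $\eta$ and $(\psi,\psi^+,\psi^-)$ be smooth, with $(\psi,\eta)$ elliptic.
\begin{enumerate}[label=(\roman*)]
\item The constraints hold if and only if $(\psi,\psi^+,\psi^-)$ is a $C^\infty$-limit of Cauchy data of smooth solutions to~\eqref{Poisson}.
\item Suppose that $M$, $\Sigma$ and $\eta$ are real-analytic. Problem~\eqref{Poisson}--\eqref{Cauchy} has a smooth solution if and only if the data are real-analytic and satisfy the constraints. The smooth solution is unique.
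\end{enumerate}
\end{theorem_C}

A 3-form on $\mathbb R^7$ is \emph{stable} if its $GL(7,\mathbb R)$-orbit is open. Stable forms are either definite or of split type, and they make up an open dense set; see~\cite{Br87,Hi01}.

\begin{cor}\label{cor_stable}
If a smooth 3-form $\eta$ is stable at every point of $\Sigma$, then~\eqref{Poisson} has a smooth solution near $\Sigma$. In particular,~\eqref{Poisson} is solvable near every point at which $\eta$ is stable.
\end{cor}

In contrast with~\cite{BP25}, the form $\eta$ need not be closed or definite. On the other hand, we do not claim that the solution is closed when $\eta$ is.

\begin{theorem_D}
Let $M=I\times\mathbb T^6$, with $I$ an open interval containing $0$, and let $\Sigma=\{0\}\times\mathbb T^6$. Each of the following occurs for some smooth $\mathbb T^5$-invariant $\eta$ and Cauchy data that satisfy the constraints and make $A_\nu$ nondegenerate on $TM|_\Sigma$.
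\begin{enumerate}[label=(\roman*)]
\item Problem~\eqref{Poisson}--\eqref{Cauchy} has no smooth solution.
\item It has two smooth $\mathbb T^5$-invariant solutions that agree on one side of $\Sigma$ but not on any neighbourhood of $\Sigma$.
\end{enumerate}
\end{theorem_D}

So setting~(a) cannot be widened to smooth data, nor setting~(b) to cohomogeneity two. We do not decide whether ellipticity forces uniqueness when $\eta$ is smooth but not analytic. Closed $G_2$-structures are treated in Section~\ref{sec_closed}.

Several of our methods have precedents. Treating a diffeomorphism as an extra unknown is DeTurck's approach to prescribed Ricci curvature; see~\cite{DT81} and~\cite[Chapter~5]{Be87}. It was adapted to hypersurfaces with symmetry in~\cite{P13,BHP26}. Analytic existence and smooth non-existence are known for the Cauchy problems for special holonomy~\cite{Br10} and Einstein metrics~\cite{AMM13}. Our regularity argument follows DeTurck and Kazdan~\cite{DK81}. Theorem~D(ii) uses Cohen's example of non-uniqueness for a complex vector field; see~\cite[Section~8.9]{Ho63}. It contrasts with unique continuation for Einstein metrics~\cite{AH08}.

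\section{Gauss--Codazzi formulas}

In this section, we prove Theorem~A and compute the symbol of the $G_2$-Laplacian.

\subsection{The two identities}

At each point of $\Sigma$, there is an orthonormal coframe with $e^0=\nu$ in which $\psi$ equals
\begin{equation}\label{model}
\psi_0=e^0\wedge\omega+\rho,\qquad \omega=e^{12}+e^{34}+e^{56},\qquad \rho=e^{135}-e^{146}-e^{236}-e^{245}.
\end{equation}
Let $\star$ be the Hodge star of $\Sigma$, oriented by $\omega^3$, and put $\hat\rho=\star\rho$. Then $*\psi=\frac12\omega^2-\nu\wedge\hat\rho$. Since $G_2$ is transitive on orthonormal pairs,~\eqref{model} gives
\begin{equation}\label{norm}
|\xi\wedge\iota_X\psi|^2=2|\xi|^2|X|^2+\langle\xi,X\rangle^2.
\end{equation}
For any 3-form $\gamma$, the definition of $B_\xi$ implies
\begin{equation}\label{BA}
B_\xi(\xi\wedge\iota_X\gamma)(Y)=\langle\xi\wedge\iota_X\gamma,\xi\wedge\iota_Y\psi\rangle.
\end{equation}
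For $\gamma=\eta$, this is $A_\xi(X,Y)$. Taking $\gamma=\psi$ and using~\eqref{norm}, we see that $B_\xi:\Lambda^3\to T^*$ is surjective whenever $\xi\ne0$.

\begin{proposition}\label{prop_identities}
Formulas~\eqref{first} and~\eqref{second} hold for every $G_2$-structure $\phi$.
\end{proposition}

\begin{proof}
A variation $\dot\phi$ changes the volume form by $\frac13\dot\phi\wedge*\phi$; see~\cite{Br06}. Taking $\dot\phi=\mathcal L_Y\phi$ gives
\[
3\,d\iota_Y\vol=(d\iota_Y\phi+\iota_Yd\phi)\wedge*\phi.
\]
Also, $3\iota_Y\vol=\iota_Y\phi\wedge*\phi$. Differentiating this and comparing, we find
\[
\iota_Yd\phi\wedge*\phi=\iota_Y\phi\wedge d*\phi=-\iota_Y\phi\wedge*\delta_\phi\phi.
\]
Hence $\langle\chi,\hat c(Y)\phi\rangle=0$ on the whole domain of $\phi$, which proves~\eqref{first}.

Extend $Y$ so that $\nabla_\n Y=0$ and differentiate along $\n$:
\[
\langle\nabla_\n\chi,\hat c(Y)\phi\rangle+\langle\chi,\hat c(Y)\nabla_\n\phi\rangle=0.
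\]
We have $\Delta_\phi\phi=(d+\delta_\phi)\chi=c(\nu)\nabla_\n\chi+\sum_jc(e_j)\nabla_{e_j}\chi$ and $c(\nu)^2=-1$. Solving for $\nabla_\n\chi$ and substituting yields~\eqref{second}.
\end{proof}

\subsection{Normal form}

Let $\mathcal S\to\Sigma$ be the bundle of $SU(3)$-structures. Its fibre at $x$ consists of the pairs $u=(\omega,\rho)$ such that $dt\wedge\omega+\rho$ is definite on $\mathbb R\oplus T_x\Sigma$ and has $\partial_t$ as a unit normal to $T_x\Sigma$. The fibre is $GL(6,\mathbb R)/SU(3)$, of dimension 28. Denote its tangent space at $u$ by $\mathcal V_u\subset\Lambda^2\oplus\Lambda^3$.

A path $u(t)$ of sections of $\mathcal S$ defines the $G_2$-structure $\phi_u=dt\wedge\omega(t)+\rho(t)$. If $\phi|_\Sigma=\psi$ and $F(t,x)=\exp_x(t\n)$ is the normal exponential map of $g_\phi$, then $F^*\phi=\phi_u$ for a path with $u(0)=(\psi_\perp,\psi_\parallel)$, by the Gauss lemma. We call $(u,F)$ the \emph{normal form} of $\phi$. At $t=0$, we identify $\mathbb R\oplus T\Sigma$ with $TM|_\Sigma$ by sending $\partial_t$ to $\n$.

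Differentiating $\phi_u$ and $*\phi_u=\frac12\omega^2-dt\wedge\hat\rho$ gives
\begin{equation}\label{ddelta}
\begin{split}
d\phi_u&=dt\wedge(\dot\rho-d^\Sigma\omega)+d^\Sigma\rho,\\
\delta_{\phi_u}\phi_u&=-dt\wedge\delta^\Sigma\omega+\delta^\Sigma\rho-\star(\omega\wedge\dot\omega),
\end{split}
\end{equation}
where dots denote $t$-derivatives. This proves~\eqref{chi}. The map $\omega\wedge{}:\Lambda^2\to\Lambda^4$ is an isomorphism. Therefore, with $u=(\psi_\perp,\psi_\parallel)$, the equations
\begin{equation}\label{velocity}
\psi^+=\dot\rho-d^\Sigma\omega,\qquad\psi^-=\delta^\Sigma\rho-\star(\omega\wedge\dot\omega)
\end{equation}
define a pointwise affine bijection between the pairs $(\psi^+,\psi^-)$ and the pairs $v=(\dot\omega,\dot\rho)$. We call $v$ the \emph{velocity} of the data.

\begin{lemma}\label{lem_velocity}
The data satisfy~\eqref{first} if and only if $v\in\mathcal V_u$ at every point.
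\end{lemma}

\begin{proof}
If $v$ is a section of $\mathcal V_u$, choose a path with initial value $u$ and initial derivative $v$. The corresponding $G_2$-structure has the given data, so~\eqref{first} holds. At a fixed point,~\eqref{first} is an affine condition on the 35-dimensional space of pairs $(\psi^+,\psi^-)$. Its linear part, $B_\nu(\nu\wedge\psi^--\psi^+)$, is surjective. The solution set is thus 28-dimensional, and it must equal the image of $\mathcal V_u$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
In normal form, the right-hand side of~\eqref{second} involves only $u(0)$, $\dot u(0)$ and their derivatives along $\Sigma$. These are determined by the data through~\eqref{velocity}. The other assertions follow from Proposition~\ref{prop_identities} and Lemma~\ref{lem_velocity}.
\end{proof}

We will write $\cR=\cR(u,v)$. Choose coordinates on $\Sigma$ and a chart on the fibre of $\mathcal S$, and let $\partial$ stand for derivatives along $\Sigma$. By~\eqref{ddelta},
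\begin{equation}\label{Laplacian}
\Delta_{\phi_u}\phi_u=L_u\ddot u+R(u,\partial u,\partial^2u,\dot u,\partial\dot u),
\end{equation}
where $R$ is real-analytic and $L_u:\mathcal V_u\to\Lambda^3$ is given by
\[
L_u(\alpha,\beta)=-dt\wedge\star(\omega\wedge\alpha)-\beta.
\]
Let $\sigma_\xi:\Lambda^3\to\Lambda^3$ be the principal symbol of the linearisation of $\phi\mapsto\Delta_\phi\phi$, obtained by replacing derivatives with the components of $\xi$. At a point where $\phi=\psi$, it depends only on $\psi$ and $\xi$.

\begin{lemma}\label{lem_symbol}
The map $L_u$ is injective with image $\ker B_\nu$. For every $\xi\ne0$, the image of $\sigma_\xi$ is $\ker B_\xi$, and its kernel consists of the forms $\xi\wedge\iota_Y\psi$.
\end{lemma}

\begin{proof}
Injectivity of $L_u$ is clear. By Theorem~A, $B_\nu(\Delta_{\phi_u}\phi_u)$ does not depend on $\ddot u$, so $B_\nu L_u=0$. Both $\mathcal V_u$ and $\ker B_\nu$ have dimension 28, which proves the first claim.

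For the second, we may assume that $\xi=\nu$, by homogeneity and $G_2$-equivariance. The restriction of $\sigma_\nu$ to $\mathcal V_u$ is $L_u$, so its rank is at least 28. Diffeomorphism invariance shows that $\sigma_\nu$ annihilates the forms $\nu\wedge\iota_Y\psi$. These span a 7-dimensional space by~\eqref{norm}. Counting dimensions completes the proof.
\end{proof}

\section{Poisson equation}

We now prove Theorem~B. The idea is to solve for $u$ and $F$ at the same time. The seven equations that contain no $\ddot u$ then determine $\dot F$.

\subsection{Reduction to an evolution equation}

Assume that the data satisfy~\eqref{first} and have velocity $v$. Write $F_t=F(t,\cdot)$. The normal form of a solution satisfies $\Delta_{\phi_u}\phi_u=F^*\eta$, that is,
\begin{equation}\label{system}
L_u\ddot u-dt\wedge F_t^*(\iota_{\dot F}\eta)=F_t^*\eta-R,
\end{equation}
together with
\begin{equation}\label{initial}
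u(0)=(\psi_\perp,\psi_\parallel),\qquad\dot u(0)=v,\qquad F_0=i
\end{equation}
and $\dot F(0)=\n$. Conversely, suppose that $(u,F)$ satisfies all these equations. Then $F$ embeds a small collar, and $(F^{-1})^*\phi_u$ solves~\eqref{Poisson}--\eqref{Cauchy}.

\begin{lemma}\label{lem_normal}
If $(u,F)$ satisfies~\eqref{initial} and solves~\eqref{system} at $t=0$, then
\[
A_\nu(\dot F(0)-\n,\,\cdot\,)=\cR-B_\nu(\eta).
\]
\end{lemma}

\begin{proof}
At $t=0$, we have $F^*\eta=\eta+\nu\wedge\iota_{\dot F(0)-\n}\eta$. Apply $B_\nu$ to $\Delta_{\phi_u}\phi_u=F^*\eta$, and use~\eqref{second} and~\eqref{BA}.
\end{proof}

The left-hand side of~\eqref{system} is linear in $(\ddot u,\dot F)$. At $t=0$, it is given by the map
\begin{equation}\label{leading}
\mathcal V_u\oplus T_xM\to\Lambda^3,\qquad (w,X)\mapsto L_uw-\nu\wedge\iota_X\eta.
\end{equation}
By Lemma~\ref{lem_symbol} and~\eqref{BA}, this map is invertible exactly when $A_\nu$ is nondegenerate on $T_xM$.

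\subsection{Existence and uniqueness}

\begin{proposition}\label{prop_analytic}
Suppose that the constraints hold and $A_\nu$ is nondegenerate on $TM|_\Sigma$. In setting~(a), problem~\eqref{Poisson}--\eqref{Cauchy} has a unique real-analytic solution. If $\eta$ and the data are only smooth, there is a smooth $G_2$-structure $\phi_0$ satisfying~\eqref{Cauchy} such that $\Delta_{\phi_0}\phi_0-\eta$ vanishes to infinite order along $\Sigma$.
\end{proposition}

\begin{proof}
The coefficients on the left of~\eqref{system} depend only on $u$, $F$ and $\partial F$. Since~\eqref{leading} is invertible, near the initial values the system is equivalent to
\[
(\ddot u,\dot F)=\mathcal F(u,\partial u,\partial^2u,\dot u,\partial\dot u,F,\partial F).
\]
Introduce the unknowns $q=\dot u$ and $w_j=\partial_ju$. We obtain the first-order system
\[
\dot u=q,\qquad\dot w_j=\partial_jq,\qquad(\dot q,\dot F)=\mathcal F(u,w,\partial w,q,\partial q,F,\partial F),
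\]
with initial values given by~\eqref{initial}. It preserves the relations $w_j=\partial_ju$.

In setting~(a), the Cauchy--Kovalevskaya theorem yields a unique analytic solution near each point of $\Sigma$. These solutions agree on overlaps, since~\eqref{system} is independent of the charts. Lemma~\ref{lem_normal} and the second constraint give $\dot F(0)=\n$, and existence follows. The normal form of any analytic solution is analytic and solves the same initial-value problem, which proves uniqueness.

In the smooth case, the system determines all $t$-derivatives of $(u,F)$ at $t=0$, again independently of the charts. Borel's lemma provides a smooth pair with these derivatives. As before, $\dot F(0)=\n$, and we take $\phi_0=(F^{-1})^*\phi_u$.
\end{proof}

\begin{proposition}\label{prop_invariant}
In setting~(b), condition~(i) of Theorem~B implies that problem~\eqref{Poisson}--\eqref{Cauchy} has a unique $G$-invariant solution.
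\end{proposition}

\begin{proof}
Fix $x\in\Sigma$ with stabiliser $K$. An invariant path $u$ is the same as a curve in the fixed-point set $\mathcal S_x^K$. An equivariant family $F_t$ is the same as a curve in $M^K$, via $F_t(g\cdot x)=g\cdot F_t(x)$. Both fixed-point sets are manifolds near the initial points, with tangent spaces $\mathcal V_u^K$ and $V_x$. The derivatives of $u$ and $F_t$ along $\Sigma$ are smooth functions of $u(t)(x)$ and $F_t(x)$. Thus~\eqref{system} becomes a system of ordinary differential equations with values in $(\Lambda^3)^K$.

Since $K$ is compact, Lemma~\ref{lem_symbol} gives an exact sequence
\[
0\longrightarrow\mathcal V_u^K\xrightarrow{\ L_u\ }(\Lambda^3)^K\xrightarrow{\ B_\nu\ }V_x^*\longrightarrow0.
\]
As $A_\nu$ is nondegenerate on $V_x$, the map~\eqref{leading} restricts to an isomorphism $\mathcal V_u^K\oplus V_x\to(\Lambda^3)^K$. We can therefore solve for $(\ddot u,\dot F)$ and apply the Picard--Lindel\"of theorem. The vector $\dot F(0)-\n$ lies in $V_x$, so it vanishes by Lemma~\ref{lem_normal}. This proves existence. Uniqueness holds because the normal form of an invariant solution is equivariant.
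\end{proof}

\subsection{Necessity of the nondegeneracy condition}

\begin{proof}[Proof of Theorem~B]
Condition~(i) involves $\eta$ only through $\eta|_\Sigma$. By Propositions~\ref{prop_analytic} and~\ref{prop_invariant}, it implies~(ii) and the final assertion.

Assume~(ii). The constraints hold by Theorem~A. Suppose that $A_\nu$ is degenerate on some $V_x$, and choose a nonzero $Y\in V_x$ with $A_\nu(X,Y)=0$ for all $X\in V_x$. This equality then holds for all $X\in T_xM$; in setting~(b), average $X$ over the stabiliser.

Take an admissible defining function $r$ of $\Sigma$ with $dr=\nu$ at $x$, and an admissible 3-form $\gamma$ near $\Sigma$ with $\gamma(x)=\nu\wedge\iota_Y\psi$. In setting~(a), these exist because $M$ embeds analytically in a Euclidean space~\cite{Gr58}. In setting~(b), use an equivariant collar. Put $\eta'=\eta+r\gamma$. Let $(u,F)$ and $(u',F')$ be the normal forms of solutions with right-hand sides $\eta$ and $\eta'$.

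At $t=0$, the quantities $u$, $\dot u$, $F$ and $\dot F$ agree with their primed counterparts. So does $\ddot u$, by~\eqref{system} and the injectivity of $L_u$. Theorem~A, applied on each level set of $t$, gives
\[
B_{dt}(F^*\eta)=\cR(u,\dot u),
\]
where $B_{dt}$ is formed from $\phi_u$. The same holds for the primed solution. Differentiate both equations at $t=0$ and subtract. The right-hand sides cancel. With $Z=\ddot F'(0)-\ddot F(0)$ in local coordinates, we have
\[
F'^*\eta'-F^*\eta=t(\gamma+dt\wedge\iota_Z\eta)+O(t^2)
\]
over $x$. Hence
\[
0=B_\nu(\gamma)(Y)+A_\nu(Z,Y)=|\nu\wedge\iota_Y\psi|^2,
\]
which contradicts~\eqref{norm}.
\end{proof}

\begin{remark}\label{rem_compare}
For the three orbit types in~\cite{BHP26}, the stabiliser fixes no nonzero vector tangent to $\Sigma$. Thus $V_x=\mathbb R\n$, the tangential constraints hold automatically, and nondegeneracy means
\[
A_\nu(\n,\n)=\langle\eta_\perp,\psi_\perp\rangle\ne0.
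\]
The normal component of~\eqref{first} is the first condition of~\cite[Theorem~B]{BHP26}. The normal component of the second constraint is constant on $\Sigma$, and its integral is their second condition. Indeed, both express the integral of $\langle(\Delta_\phi\phi)_\perp,\psi_\perp\rangle-\langle(\Delta_\phi\phi)_\parallel,\psi_\parallel\rangle$ through the Cauchy data of an arbitrary $\phi$.

On $\mathbb R\times\mathbb T^6$, with $e^j=dx^j$, take the data $(\psi_0,0,0)$ and $\eta=e^{012}+e^{135}+e^{035}$. Both conditions of~\cite{BHP26} hold, and $\langle\eta_\perp,\psi_\perp\rangle=1$. However, $\cR=0$ and $B_\nu(\eta)(e_1)=1$, so there is no solution.
\end{remark}

\section{Smooth data}

This section contains the proofs of Theorem~C, Corollary~\ref{cor_stable} and Theorem~D.

\subsection{Approximation of Cauchy data}

The following lemma is a version, for collars, of the standard local solvability argument for underdetermined elliptic systems; cf.~\cite[Chapter~5]{Be87}.

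\begin{lemma}\label{lem_collar}
Let $N$ be a closed manifold. Let $\mathcal P$ be a smooth nonlinear second-order differential operator between vector bundles over $(-1,1)\times N$, defined on sections with small 2-jet. Assume that $\mathcal P(0)$ vanishes to infinite order at $t=0$. Assume also that the linearisation $\mathcal D$ of $\mathcal P$ at $0$ has surjective principal symbol at every nonzero covector over $\{0\}\times N$.

Then there is $\ell>0$ with the following property. For every $k$ and all sufficiently small $\epsilon>0$, there is a smooth section $w_\epsilon$ over $(-\ell,\ell)\times N$ such that $\mathcal P(w_\epsilon)=0$ for $|t|<\epsilon$ and $\|w_\epsilon\|_{C^k}=O(\epsilon^m)$ for every $m$.
\end{lemma}

\begin{proof}
Write $N_\ell=[-\ell,\ell]\times N$, and let $\mathcal D^*$ be a formal adjoint. The operator $\mathcal D\mathcal D^*$ is strongly elliptic on $N_\ell$ for small $\ell$. The G\r{a}rding and Poincar\'e inequalities give
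\[
\|z\|_{H^2}^2\le C\big(\|\mathcal D^*z\|_{L^2}^2+\|z\|_{L^2}^2\big),\qquad\|z\|_{L^2}\le C\ell\|z\|_{H^2}
\]
for $z\in H_0^2(N_\ell)$, with $C$ independent of $\ell$. Fix $\ell$ so small that the Dirichlet problem for $\mathcal D\mathcal D^*$ is coercive. By the Lax--Milgram theorem and Schauder theory~\cite{ADN64}, the map
\[
\mathcal D\mathcal D^*:\{z\in C^{k+4,1/2}(N_\ell): z=\partial_tz=0\text{ on }\partial N_\ell\}\to C^{k,1/2}(N_\ell)
\]
is an isomorphism. So $z\mapsto\mathcal P(\mathcal D^*z)$ is a local diffeomorphism between these spaces near $0$.

Let $\beta\in C_c^\infty(\mathbb R)$ equal 1 on $[-1,1]$. The $C^{k,1/2}$-norm of $\beta(t/\epsilon)\mathcal P(0)$ is $O(\epsilon^m)$ for every $m$. For small $\epsilon$, the equation
\[
\mathcal P(\mathcal D^*z)=\mathcal P(0)-\beta(t/\epsilon)\mathcal P(0)
\]
therefore has a solution $z_\epsilon$ whose norm is also $O(\epsilon^m)$. This determined fourth-order system is elliptic at $z_\epsilon$, so $z_\epsilon$ is smooth in the interior. Take $w_\epsilon=\mathcal D^*z_\epsilon$.
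\end{proof}

\begin{proof}[Proof of Theorem~C(i)]
The constraints pass to $C^\infty$-limits, which gives one implication. For the other, take $\phi_0$ from Proposition~\ref{prop_analytic} and fix a background metric. Given a 3-form $\theta$ and a small section $H$ of $TM\otimes TM$ on a collar of $\Sigma$, define
\[
\Phi_H(x)=\exp_x(\dv H(x)),\qquad\mathcal P(\theta,H)=\Delta_{\phi_0+\theta}(\phi_0+\theta)-\Phi_H^*\eta.
\]
This operator has order two, and $\mathcal P(0)$ vanishes to infinite order along $\Sigma$. The symbol of its linearisation is
\[
(\theta,H)\mapsto\sigma_\xi\theta-\xi\wedge\iota_{H(\xi)}\eta.
\]
The image contains $\ker B_\xi$ by Lemma~\ref{lem_symbol}. By~\eqref{BA} and ellipticity, $B_\xi$ maps the image onto $T^*$. The symbol is therefore surjective over $\Sigma$.

Lemma~\ref{lem_collar} provides $(\theta_\epsilon,H_\epsilon)$. The map $\Phi_{H_\epsilon}$ differs from the identity by $O(\epsilon^2)$ in $C^{k-1}$. For $k\geq2$ and small $\epsilon$, it embeds a fixed smaller collar, and the image of $\{|t|<\epsilon\}$ contains $\Sigma$. Thus $(\Phi_{H_\epsilon}^{-1})^*(\phi_0+\theta_\epsilon)$ solves~\eqref{Poisson} near $\Sigma$. It tends to $\phi_0$ in $C^{k-2}$ as $\epsilon\to0$. Since $k$ is arbitrary, a diagonal sequence has the required property.
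\end{proof}

\subsection{Analytic right-hand sides}

We use Morrey's theorem~\cite{Mo58}: a smooth solution of a determined real-analytic system is real-analytic if the linearisation at this solution is elliptic in the sense of Douglis and Nirenberg.

\begin{proof}[Proof of Theorem~C(ii)]
By Theorem~A and Proposition~\ref{prop_analytic}, it suffices to show that every smooth solution $\phi$ is analytic near each $x\in\Sigma$. Let $\Phi$ be the inverse of a $g_\phi$-harmonic chart at $x$, and put $\hat\phi=\Phi^*\phi$. The pair $(\hat\phi,\Phi)$ solves the analytic system
\[
\Delta_{\hat\phi}\hat\phi-\Phi^*\eta=0,\qquad\hat g^{ab}\hat\Gamma_{ab}^c=0,
\]
where $\hat g=g_{\hat\phi}$ and $\hat\Gamma$ are its Christoffel symbols. There are 42 equations and 42 unknowns. Give $\hat\phi$ and $\Phi$ the weights 2 and 1, and give the two groups of equations the weights 0 and $-1$. At $x$, the Douglis--Nirenberg symbol is
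\[
(\theta,X)\mapsto\Big(\sigma_\xi\theta-\xi\wedge\iota_X\eta,\ h(\xi)-\tfrac12(\tr h)\xi\Big),
\]
where $h$ is the variation of the metric caused by $\theta$.

Suppose that $\xi\ne0$ and $(\theta,X)$ lies in the kernel. Applying $B_\xi$ to the first component gives $A_\xi(X,\cdot)=0$, so $X=0$. By Lemma~\ref{lem_symbol}, $\theta=\xi\wedge\iota_Y\psi$ for some $Y$. Then $h=\xi\otimes Y+Y\otimes\xi$, and the second component equals $|\xi|^2Y$. Hence $\theta=0$. The system is elliptic near $x$, so $\hat\phi$ and $\Phi$ are analytic. The same is true of $\phi=(\Phi^{-1})^*\hat\phi$.
\end{proof}

\subsection{Solutions of the constraints}

In coordinates, $\Delta_\phi\phi$ is a sum of terms linear in the second derivatives of $\phi$ and terms quadratic in its first derivatives. Consequently, for fixed $u$ and $v$,
\begin{equation}\label{expansion}
\cR(u,\Lambda v)=\Lambda^2\mathcal Q(v)+O(\Lambda),\qquad\Lambda\to\infty.
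\end{equation}
Here $\mathcal Q$ is algebraic in $v$. It is the value of $\cR$ for translation-invariant data on $\mathbb R^6$. Let $J$ be the almost complex structure of $u$, so that $Je_1=e_2$ in~\eqref{model}.

\begin{lemma}\label{lem_Q}
For $\kappa,p\in\mathbb R$ and $Z\in T_x\Sigma$, the pair
\[
v=\big(2\kappa\omega+\iota_Z\rho,\ 3\kappa\rho+p\hat\rho-Z\wedge\omega\big)
\]
lies in $\mathcal V_u$, and $\mathcal Q(v)=(12\kappa^2-4p^2)\nu+4pJZ$.
\end{lemma}

\begin{proof}
The corresponding variation of $\psi$ is
\[
\kappa(2\nu\wedge\omega+3\rho)+\iota_{JZ-p\n}*\psi.
\]
The first summand rescales the tangential coframe. The second lies in $\Lambda^3_7$ and does not change the metric; see~\cite{Br06}. Therefore $v\in\mathcal V_u$, and the metric on $\Sigma$ varies by $2\kappa$ times itself.

In the translation-invariant case,~\eqref{velocity} gives $\chi=\nu\wedge\psi^++\psi^-$ with
\[
\psi^+=3\kappa\rho+p\hat\rho-Z\wedge\omega,\qquad\psi^-=-4\kappa\omega-\iota_Z\rho.
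\]
We have $\nabla_{e_j}\nu=\kappa e^j$, and $\nabla_{e_j}\alpha=-\kappa\nu\wedge\iota_{e_j}\alpha$ for constant tangential forms $\alpha$. It follows that
\[
\sum_jc(e_j)\nabla_{e_j}\chi=2\kappa\nu\wedge\psi^--3\kappa\psi^+,\qquad\nabla_\n\phi=\nu\wedge\iota_Z\rho+p\hat\rho-Z\wedge\omega.
\]
For tangential $Y$, formula~\eqref{model} gives
\begin{gather*}
\langle\iota_Y\rho,\iota_Z\rho\rangle=\langle Y\wedge\omega,Z\wedge\omega\rangle=2\langle Y,Z\rangle,\qquad\langle\iota_Y\hat\rho,\iota_Z\rho\rangle=2\langle Y,JZ\rangle,\\
\langle Z\wedge\omega,Y\wedge\iota_Z\rho\rangle=\langle Y\wedge\omega,\rho\rangle=\langle Y\wedge\omega,\hat\rho\rangle=0.
\end{gather*}
Using these identities, $|\omega|^2=3$ and $|\rho|^2=|\hat\rho|^2=4$, we obtain
\begin{align*}
B_\nu(2\kappa\nu\wedge\psi^--3\kappa\psi^+)&=12\kappa^2\nu+2\kappa Z,\\
\langle\chi,\hat c(\cdot)\nabla_\n\phi\rangle&=4p^2\nu+2\kappa Z-4pJZ.
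\end{align*}
By~\eqref{second}, $\mathcal Q(v)$ is the difference.
\end{proof}

\begin{proposition}\label{prop_solve}
Let $(\psi,\eta)$ be elliptic. For all large $\Lambda$, there are smooth data $(\psi_\Lambda,\psi_\Lambda^+,\psi_\Lambda^-)$ that satisfy the constraints with right-hand side $\Lambda^2\eta$ and make $(\psi_\Lambda,\Lambda^2\eta)$ elliptic.
\end{proposition}

\begin{proof}
Let $u=(\omega,\rho)$ be the $SU(3)$-structure induced by $\psi$. Choose any smooth function $p>0$ on $\Sigma$ such that $4p^2+B_\nu(\eta)(\n)>0$. By Lemma~\ref{lem_Q}, there are smooth $\kappa>0$ and $Z$ for which $\mathcal Q(v)=B_\nu(\eta)$. Define a vector field $\n_\Lambda$ along $\Sigma$ by
\begin{equation}\label{newnormal}
A_\nu(\n_\Lambda-\n,\,\cdot\,)=\Lambda^{-2}\cR(u,\Lambda v)-B_\nu(\eta).
\end{equation}
By~\eqref{expansion}, $\n_\Lambda\to\n$ uniformly, so $\n_\Lambda$ is transverse to $\Sigma$ for large $\Lambda$. Define $\psi_\Lambda$ by $i^*\psi_\Lambda=\rho$ and $i^*\iota_{\n_\Lambda}\psi_\Lambda=\omega$. It has unit normal $\n_\Lambda$ and induces $u$. Since $\psi_\Lambda\to\psi$, ellipticity holds for large $\Lambda$.

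Let $\psi_\Lambda^\pm$ correspond to the velocity $\Lambda v$. The first constraint holds by Lemma~\ref{lem_velocity}. Written on $\mathbb R\oplus T\Sigma$, the second one reads
\[
\Lambda^2B_{dt}\big(dt\wedge i^*\iota_{\n_\Lambda}\eta+i^*\eta\big)=\cR(u,\Lambda v),
\]
with $B_{dt}$ formed from $dt\wedge\omega+\rho$. By~\eqref{BA}, this is~\eqref{newnormal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_stable}]
We first find $\psi$ such that $(\psi,\eta)$ is elliptic. If $\eta$ is definite, take $\psi=\eta|_\Sigma$ and use~\eqref{norm}.

Suppose that $\eta$ is of split type. The form $\psi_0-\frac43e^{012}$ is also of this type: the symmetric form $(X,Y)\mapsto\iota_X\gamma\wedge\iota_Y\gamma\wedge\gamma$ associated with $\gamma=\psi_0-\frac43e^{012}$ has signature $(4,3)$. The coframes along $\Sigma$ in which $\eta=\psi_0-\frac43e^{012}$ form a principal bundle for the split group $G_2^*$. This bundle reduces to the maximal compact subgroup $SO(4)$ that fixes both $\psi_0$ and $e^{012}$. The reduction defines $\psi$ globally along $\Sigma$. For unit $\xi$ and $X$, formula~\eqref{norm} gives $s=|\xi\wedge\iota_X\psi|\ge\sqrt2$, while $|\xi\wedge\iota_Xe^{012}|\le1$. Hence
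\[
A_\xi(X,X)\ge s^2-\tfrac43s>0.
\]

In both cases, Proposition~\ref{prop_solve} and Theorem~C(i) yield a smooth $\phi$ near $\Sigma$ with $\Delta_\phi\phi=\Lambda^2\eta$. Since $\Delta_{\lambda\phi}(\lambda\phi)=\lambda^{1/3}\Delta_\phi\phi$ for constants $\lambda>0$, the form $\Lambda^{-6}\phi$ solves~\eqref{Poisson}. For the last assertion, let $\Sigma$ be a small sphere through the given point.
\end{proof}

\subsection{Counterexamples}

Let $t=x^0,x^1,\ldots,x^6$ be the coordinates on $\mathbb R\times\mathbb T^6$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, and put $e^j=dx^j$. The torus $\mathbb T^5$ acts by translating $x^2,\ldots,x^6$.

\begin{proof}[Proof of Theorem~D(i)]
Apply the construction in Proposition~\ref{prop_solve} to $\psi=\eta=\psi_0$. Here $B_\nu(\eta)=-\nu$, so we may take for $p$ a smooth non-analytic function of $x^1$ with $p>\frac12$. Then $Z=0$, the resulting data are $\mathbb T^5$-invariant, and $\psi_\Lambda^+=\Lambda(3\kappa\rho+p\hat\rho)$ is not analytic. By Theorem~C(ii), the problem with the constant right-hand side $\Lambda^2\psi_0$ has no smooth solution.
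\end{proof}

For part~(ii), we will construct a $G_2$-structure whose Laplacian is preserved by a nontrivial diffeomorphism that is the identity for $t\le0$. This requires a periodic version of Cohen's example. We include a proof, which follows the classical scheme in~\cite[Section~8.9]{Ho63}.

\begin{lemma}\label{lem_Cohen}
There are smooth complex-valued functions $a(t,x)$ and $f(t,x)$, defined for $x\in\mathbb T$ and small $|t|$, which vanish for $t\le0$ and satisfy $f_t=af_x$, such that $f$ does not vanish on any neighbourhood of $\{t=0\}$.
\end{lemma}

\begin{proof}
Fix a smooth $h:\mathbb R\to[0,1]$ equal to 0 near $(-\infty,0]$ and to 1 near $[1,\infty)$. Let $n$ be large and $\lambda_n=(-4)^n$. For $\frac1{n+1}\le t\le\frac1n$, put $s=n(n+1)(\frac1n-t)\in[0,1]$ and $\vartheta=h(3s-1)$. Define
\[
f=h(3-3s)\,e^{-n^2-2^n\vartheta+i\lambda_nx}+h(3s)\,e^{-(n+1)^2-2^{n+2}(1-\vartheta)+i\lambda_{n+1}x},
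\]
where $i=\sqrt{-1}$. Near $t=\frac1n$, this equals $e^{-n^2+i\lambda_nx}$, so the pieces fit together. Each derivative of $f$ is $O(C^ne^{-n^2})$ for some constant $C$.

For $\frac13\le s\le\frac23$, both cut-off factors equal 1, and both summands solve $f_t=af_x$ with $a=i(-1)^n2^{-n}\vartheta_t$. The derivatives of $a$ of order $k$ are $O(n^{2k+2}2^{-n})$.

On each of the other two thirds, one summand is independent of $t$ and has constant modulus. The modulus of the other is at most $e^{2n+1-2^n}$ times as large. Hence $f_x\ne0$, and we set $a=f_t/f_x$. Each derivative of this quotient is $O(C^ne^{-2^n})$.

The function $a$ vanishes near $s=0,\frac13,\frac23,1$, so it is smooth for $t>0$. All derivatives of $a$ and $f$ tend to zero uniformly as $t\to0$. We extend both functions by zero.
\end{proof}

\begin{proof}[Proof of Theorem~D(ii)]
We begin with an invariant solution. Let
\[
\eta_0=3e^{012}+e^{135}-e^{146}-e^{245}.
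\]
For the pair $(\psi_0,\eta_0)$, one finds $B_\nu(\eta_0)=0$ and $A_\nu=\operatorname{diag}(3,2,1,1,2,2,1)$. The data $(\psi_0,0,0)$ have $\chi=0$ and $\cR=0$, so they satisfy the constraints. Theorem~B gives a $\mathbb T^6$-invariant $\phi_0$ with $\Delta_{\phi_0}\phi_0=\eta_0$ and $\phi_0|_\Sigma=\psi_0$.

Take $a$ and $f$ from Lemma~\ref{lem_Cohen}, with $x=x^1$. Let $\Phi$ be the diffeomorphism that adds $\operatorname{Re}f$ to $x^3$ and $\operatorname{Im}f$ to $x^6$. Put $\zeta=e^1+ae^0$, so that $df=f_x\zeta$. Let $W\subset\Lambda^3$ be the subbundle of rank 18 spanned by the ten monomials in $e^0,e^1,e^2,e^4,e^5$ and the real and imaginary parts of
\[
\zeta\wedge(e^3+ie^6)\wedge e^j,\qquad j=0,2,4,5.
\]
Since $\Phi^*(e^3+ie^6)=e^3+ie^6+f_x\zeta$, each of these generators is $\Phi$-invariant. So is every $\mathbb T^5$-invariant section of $W$.

For $\mathbb T^5$-invariant 3-forms $\theta$, define
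\[
\mathcal P(\theta)=\Delta_{\phi_0+\theta}(\phi_0+\theta)\mod W.
\]
This is an operator between vector bundles over the cylinder with coordinates $(t,x^1)$. Let $W_0$ be the constant bundle obtained by setting $a=0$. We have $\eta_0\in W_0$, and $a$ vanishes to infinite order at $t=0$. Therefore $\mathcal P(0)$ vanishes to infinite order as well.

By Lemma~\ref{lem_symbol}, the symbol of the linearisation at $t=0$ and $\xi=\xi_0e^0+\xi_1e^1\ne0$ is surjective if $B_\xi(W_0)=T^*$. The following forms $\gamma$ lie in $W_0$, and~\eqref{model} gives the values of $B_\xi(\gamma)(Y)$ for $Y=\sum y_je_j$:
\[
\begin{array}{c|c@{\qquad\qquad}c|c}
\gamma&B_\xi(\gamma)(Y)&\gamma&B_\xi(\gamma)(Y)\\\hline
e^{135}&\xi_1y_1-\xi_0y_0&e^{134}&\xi_1y_0+\xi_0y_1\\
e^{045}&-\xi_0y_2&e^{145}&-\xi_1y_2\\
e^{014}&\xi_1y_3-\xi_0y_6&e^{015}&-\xi_0y_3-\xi_1y_6\\
e^{013}&\xi_0y_5-\xi_1y_4&e^{016}&\xi_0y_4+\xi_1y_5
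\end{array}
\]
If all eight values vanish, then $Y=0$. Thus $B_\xi(W_0)=T^*$.

Lemma~\ref{lem_collar}, with $N=\mathbb T$, now gives a smooth $\mathbb T^5$-invariant $\phi_1$ on a collar, arbitrarily $C^2$-close to $\phi_0$, such that $\eta=\Delta_{\phi_1}\phi_1$ is a section of $W$. The Cauchy data of $\phi_1$ satisfy the constraints by Theorem~A, and $A_\nu$ remains nondegenerate. Set $\phi_2=\Phi^*\phi_1$. This form is $\mathbb T^5$-invariant, equals $\phi_1$ for $t\le0$, and satisfies
\[
\Delta_{\phi_2}\phi_2=\Phi^*\eta=\eta.
\]
Suppose that $\phi_1=\phi_2$ on some collar. Then $\Phi$ is an isometry of this connected collar that fixes an open set pointwise, so it is the identity. This is impossible, since $f$ takes arbitrarily small nonzero values near $t=0$.
\end{proof}

\section{Closed $G_2$-structures}\label{sec_closed}

Whether a solution is closed can be read off from its Cauchy data. For cohomogeneity one actions of simple groups, this was shown in~\cite[Section~4]{BHP26}. The general statement needs no symmetry, analyticity or nondegeneracy.

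\begin{theorem}\label{thm_closed}
Let $d\eta=0$, and let $\phi$ be a smooth solution to~\eqref{Poisson}--\eqref{Cauchy} on a connected neighbourhood of $\Sigma$. Then $\phi$ is closed if and only if
\begin{equation}\label{closed_data}
\psi^+=0,\qquad d^\Sigma\psi_\parallel=0,\qquad\eta_\parallel=d^\Sigma\psi^-.
\end{equation}
\end{theorem}

\begin{proof}
If $d\phi=0$, then $\eta=d\delta_\phi\phi$, and~\eqref{closed_data} follows.

For the converse, observe that a closed and coclosed form that vanishes along $\Sigma$ vanishes identically. Indeed, $c(\nu)$ is invertible, so the equation $(d+\delta_\phi)\beta=0$ forces all derivatives of such a form $\beta$ to vanish along $\Sigma$. By~\cite{AKS62}, a closed and coclosed form with a zero of infinite order on a connected manifold is zero.

Assume~\eqref{closed_data}. Then $d\phi$ vanishes along $\Sigma$. The form
\[
\beta=\delta_\phi d\phi=\eta-d\delta_\phi\phi
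\]
is closed and coclosed, and $\beta_\parallel=\eta_\parallel-d^\Sigma\psi^-=0$. Also $\beta_\perp=0$, because $i^*(*\beta)=\pm d^\Sigma i^*(*d\phi)=0$. Hence $\beta=0$. Now $d\phi$ is closed and coclosed and vanishes along $\Sigma$, so $d\phi=0$.
\end{proof}

Combining this with Theorems~A and~B gives the closed analogue of our existence result.

\begin{cor}
In setting~(a) or~(b), suppose that $\eta$ is closed and $A_\nu$ is nondegenerate on every $V_x$. Problem~\eqref{Poisson}--\eqref{Cauchy} has a closed solution if and only if~\eqref{constraints} and~\eqref{closed_data} hold. In that case, it has a unique admissible solution, and this solution is closed.
\end{cor}

\end{document}
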